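\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}

\title{On the Beurling estimate for random walks with finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which random walks on $\mathbb{Z}^2$ satisfy the Beurling estimate, that is, the bound $CR^{-1/2}$ on the probability of travelling a distance $R$ from a point of a large connected set without returning to the set. An irreducible walk satisfies it if and only if its steps are centred and have finite variance. The known sufficient condition, due to Lawler and Limic, was a moment of order $3+\delta$. With finite variance alone we also obtain Beurling's inequality with its sharp constant, and we show that a straight slit is asymptotically the easiest set to avoid. The proofs combine an estimate for the renormalized resolvent of the walk with a projection along ellipses defined by truncated covariances. Kesten's bound on harmonic measure follows in the same generality. Two examples with heavy tails are discussed.
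\end{abstract}

\section{Introduction}

This paper identifies the class of planar random walks for which the Beurling estimate is true. Let $A$ be a curve joining the origin to the circle of radius $R$. Beurling's projection theorem \cite{Beurling,Ahlfors} implies that a Brownian motion started at $x$ reaches this circle before $A$ with probability at most $\frac4\pi\arctan\sqrt{|x|/R}$, with equality when $A$ is the radius opposite to $x$. Kesten \cite{Kesten} proved a bound of the same order for the simple random walk, in order to control the growth of diffusion limited aggregation. It has since become a standard tool, for instance in the study of intersections and of loop-erased walks \cite{Lawler,Masson}. Lawler and Limic \cite{LL} extended it to centred lattice walks with a moment of order $3+\delta$. They need this moment to use the expansion of the potential kernel given by Fukai and Uchiyama \cite{FU}. When $A$ is a half-line less is required: Fukai \cite{Fukai} treated the hitting time under a moment of order $2+\delta$, and Uchiyama \cite{Uchiyama} studied the hitting distribution under finite variance. For general connected sets, the condition in \cite{LL} is the weakest one we know of in the literature. We prove that mean zero and finite variance are necessary and sufficient. Under the same condition we recover the constant $4/\pi$ and the extremal role of the straight slit.

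Section 2 contains the notation and the statements. The first half of Section 3 estimates the renormalized resolvent, and the second half introduces an auxiliary radial function and the potentials built from it. The theorems are proved in Section 4. Section 5 illustrates them with a rotation invariant example and an anisotropic one.

\section{Preliminaries and main results}

\subsection{Notation}

Let $\LL$ be a lattice of rank two in $\mathbb{R}^2=\mathbb{C}$, and let $(S_n)_{n\ge0}$ be a random walk on $\LL$ whose steps are copies of $X$. We write $\PP_x$ for its law when $S_0=x$, and $\PP=\PP_0$. Set $Pf(x)=\EE f(x+X)$ and $\psi(\theta)=1-\EE e^{i\theta\cdot X}$. For $A\subset\LL$ and $R>0$ let
$$T_A=\inf\{n\ge1:S_n\in A\},\qquad \tau_R=\inf\{n\ge1:|S_n|\ge R\}.$$
We use two hypotheses.
\begin{enumerate}
\item[\textbf{H.1}] The walk is irreducible on $\LL$.
\item[\textbf{H.2}] $\EE|X|^2<\infty$, $\EE X=0$, and the covariance matrix of $X$ is the identity $I$.
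\end{enumerate}
The last requirement is a normalization: an irreducible centred walk with finite variance satisfies it after a linear change of coordinates.

The function $\psi$ is periodic. Let $\mathcal B$ be the period parallelogram which corresponds to $[-\pi,\pi]^2$ when $\LL$ is identified with $\mathbb{Z}^2$. The following facts can be found in Sections 7, 8 and 14 of Spitzer's book \cite{Spitzer}. Under \textbf{H.1},
\begin{equation}\label{classical}
\re\psi(\theta)\ge c|\theta|^2\quad(\theta\in\mathcal B),\qquad \sup_y\PP(S_n=y)\le C/n\quad(n\ge1).
\end{equation}
Under \textbf{H.1} and \textbf{H.2} the walk is recurrent, and every finite nonempty set $A$ has a harmonic measure $H_A(y)=\lim_{|x|\to\infty}\PP_x(S_{T_A}=y)$.

Let $u_q(x)=\sum_{n\ge0}(1-q)^n\PP(S_n=x)$ and $c_0=|\mathcal B|/4\pi$. By Fourier inversion, \eqref{classical} and dominated convergence, the renormalized resolvent
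\begin{equation}\label{defh}
h(x)=c_0\lim_{q\to0}\,[u_q(0)-u_q(-x)]=\frac1{4\pi}\int_{\mathcal B}\frac{1-e^{i\theta\cdot x}}{\psi(\theta)}\,d\theta,\qquad x\in\LL,
\end{equation}
is well defined. It is a multiple of Spitzer's potential kernel. Under \textbf{H.1} and \textbf{H.2}, the integral formula gives
\begin{equation}\label{harmonic}
|h(x)-h(y)|\le C|x-y|,\qquad Ph-h=c_0\mathbf 1_{\{0\}}.
\end{equation}

Let $\kappa>0$. A \emph{$\kappa$-chain} is a finite sequence of points in which consecutive terms are at distance at most $\kappa$. A set is \emph{$\kappa$-connected} if any two of its points are joined by a $\kappa$-chain in the set. For $0\le k<R$ we consider two classes of subsets of $\LL$:
\begin{itemize}
\item $A\in\mathcal C_\kappa(k,R)$ if $A$ contains a $\kappa$-chain from $\{|z|\le k\}$ to $\{|z|\ge R\}$;
\item $A\in\mathcal D_\kappa(k,R)$ if for each $t\in[k,R]$ some $w\in A$ satisfies $\big||w|-t\big|\le\kappa$.
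\end{itemize}
The first class is contained in the second. Positive constants $c,C$ may change from line to line. They depend only on the law of $X$ and on $\kappa$, unless a subscript indicates otherwise.

\subsection{Main results}

Our first theorem characterizes the walks for which the Beurling estimate holds.

\begin{theorem}\label{main}
For an irreducible random walk on $\mathbb{Z}^2$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\EE|X|^2<\infty$ and $\EE X=0$.
\item[(ii)] For every $\kappa>0$ there is a constant $C$ such that, for all $0\le k<R$, $A\in\mathcal C_\kappa(k,R)$ and $x\in\mathbb{Z}^2$,
\begin{equation}\label{beurling}
\PP_x(\tau_R<T_A)\le C\sqrt{\frac{1+k+|x|}{R}}.
\end{equation}
\item[(iii)] $\sup_R\sqrt R\,\PP(\tau_R<T_A)<\infty$ when $A$ is any of the four half-axes $\{(\pm j,0):j\ge0\}$, $\{(0,\pm j):j\ge0\}$.
\end{enumerate}
\end{theorem}

When the starting point is far from the origin, the constant can be identified.

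\begin{theorem}\label{sharp}
Assume \textbf{H.1} and \textbf{H.2}, and fix $\kappa>0$. As $|x|\to\infty$, uniformly in $R>|x|$ and $A\in\mathcal C_\kappa(0,R)$,
\begin{equation}\label{sharpbound}
\PP_x(\tau_R<T_A)\le(1+o(1))\,\frac4\pi\arctan\sqrt{\frac{|x|}{R}}.
\end{equation}
Equality holds in \eqref{sharpbound}, with the same uniformity, for those $A$ which lie within distance $\kappa$ of the half-line $\{-ux:u\ge0\}$.
\end{theorem}

Connectedness can be dropped under either of two mild additional conditions.

\begin{theorem}\label{dense}
Assume \textbf{H.1} and \textbf{H.2}. Suppose that $\EE[|X|^2\log^+|X|]<\infty$, or that the law of $X$ is invariant under a rotation of order at least three. Then \eqref{beurling} holds for all $A\in\mathcal D_\kappa(k,R)$, and \eqref{sharpbound} holds uniformly in $A\in\mathcal D_\kappa(0,R)$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item[(i)] The sets in $\mathcal D_\kappa$ are, up to the value of $\kappa$, the ``$(1/\kappa)$-dense'' sets of Lawler and Limic \cite{LL}, taken in the normalized coordinates in which their proof is written. Theorem \ref{dense} thus replaces their moment of order $3+\delta$ by $\EE[|X|^2\log^+|X|]<\infty$. We do not know whether the logarithm can be removed for these disconnected sets in the absence of symmetry.
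\item[(ii)] Bene\v s \cite[Section 4]{Benes} points out that, even for the simple random walk, it is not clear whether a straight line is the easiest set to avoid in a disc. Theorem \ref{sharp} shows that this is true asymptotically. It allows $|x|/R$ to tend to zero at any speed, which is beyond the reach of the invariance principle.
\item[(iii)] For walks in cones, Denisov and Wachtel \cite{DW} obtain the Brownian order of the survival probability under assumptions that include $\EE[|X|^2\log^+|X|]<\infty$, and their examples show this condition to be close to minimal. No logarithm is needed in Theorems \ref{main} and \ref{sharp}. The reason is that the exponent of a slit, unlike that of a general cone, is unaffected by linear maps.
\end{enumerate}
\end{remarks}

The estimate in time, and Kesten's bound \cite{Kesten} on harmonic measure, extend as well.

\begin{corollary}\label{cor}
Consider an irreducible centred walk on $\mathbb{Z}^2$ with finite variance, and a $\kappa$-connected set $A$.
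\begin{enumerate}
\item[(i)] If $A$ is infinite and contains $0$, then $\PP_x(T_A>n)\le C(1+|x|)^{1/2}n^{-1/4}$ for all $x$ and $n\ge1$.
\item[(ii)] If $A$ is finite and has at least two points, then $H_A(y)\le C(\operatorname{diam}A)^{-1/2}$ for all $y\in A$.
\end{enumerate}
\end{corollary}

As in the classical proof of the projection theorem, and in its discrete versions \cite{Kesten,LL}, we transport a measure from a segment to points of $A$ and compare the two potentials. With only two moments, the errors made by projecting along circles need not be summable over dyadic scales (see Example \ref{ex2}). We project instead along ellipses determined by the covariance of $X$ truncated at each scale. These ellipses are nested, and the resulting errors are summable as soon as the variance is finite.

\section{Preliminary results}

In this section \textbf{H.1} and \textbf{H.2} are in force. We set $\beta=1/4$ and, for $u>0$,
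$$\br u=\max(u,1/u),\qquad \omega(u)=\min(u^{-\beta},u^{\beta-1}).$$

\subsection{Truncated covariances and some properties of $h$}

\begin{definition}
An admissible pair consists of a continuous nondecreasing family $(\Gamma_r)_{r\ge1}$ of positive definite matrices with $\Gamma_r\to I$ as $r\to\infty$, and a function $\eps$, such that for all $r,s\ge1$ and $\theta\ne0$,
\begin{gather}
r^{-\beta}\le\eps(r)\le\br{s/r}^\beta\eps(s),\qquad \sum_{j\ge0}\eps(2^j)<\infty,\label{A1}\\
\|\Gamma_s-\Gamma_r\|\le\eps(r)\br{s/r}^\beta\,\frac{|s-r|}{s\vee r},\label{A2}\\
|\nabla\psi(\theta)-\Gamma_r\theta|\le3\eps(r)\br{r|\theta|}^\beta|\theta|.\label{A3}
\end{gather}
\end{definition}

By \eqref{A1}, the function $\eps$ is bounded and tends to zero.

\begin{lemma}\label{pairs}
\begin{enumerate}
\item[(i)] The following pair is admissible:
$$\Gamma_r=\EE\big[XX^{T}(1\wedge r/|X|)\big],\qquad \eps(r)=r^{-\beta}+\EE\big[|X|^2\br{|X|/r}^{-\beta}\big].$$
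\item[(ii)] If $\EE[|X|^2\log^+|X|]<\infty$, then so is the pair
$$\Gamma_r=I,\qquad \eps(r)=r^{-\beta}+\EE\big[|X|^2(1\wedge|X|/r)^\beta\big].$$
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the pointwise inequalities in \eqref{A1} are clear. Summability follows from
$$\sum_{j\ge0}\br{u/2^j}^{-\beta}\le C,\qquad \sum_{j\ge0}(1\wedge u/2^j)^\beta\le C(1+\log^+u).$$
Condition \eqref{A2} is trivial in case (ii). In case (i), put $a=r\wedge s$ and $b=r\vee s$, and use
$$0\le\Big(1\wedge\frac bu\Big)-\Big(1\wedge\frac au\Big)\le\Big(1-\frac ab\Big)\Big(1\wedge\frac bu\Big)\mathbf 1_{\{u>a\}}\le\Big(1-\frac ab\Big)\br{s/r}^\beta\br{u/r}^{-\beta}.$$

To check \eqref{A3}, write $y=\theta\cdot X$, so that $\nabla\psi(\theta)=-i\,\EE[X(e^{iy}-1)]$. We have
$$|e^{iy}-1-iy|\le2|y|(1\wedge|y|)^\beta\le2|\theta||X|\,\br{r|\theta|}^\beta(1\wedge|X|/r)^\beta.$$
This settles case (ii), and the contribution of $\{|X|\le r\}$ in case (i). On $\{|X|>r\}$ we use instead
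$$|e^{iy}-1|+\frac{r|y|}{|X|}\le2|y|^{1-\beta}+r|\theta|\le3|\theta||X|\,\br{r|\theta|}^\beta(r/|X|)^\beta.\qedhere$$
\end{proof}

From now on an admissible pair is fixed. We put $\Gamma_r=\Gamma_1$ for $0\le r<1$, and
$$|z|_r=|\Gamma_r^{-1/2}z|,\qquad \ell_r(z)=\log(1\vee|z|_r),\qquad d_r=(\det\Gamma_r)^{-1/2}.$$
The norm $|z|_r$ is nonincreasing in $r$. Moreover $|z|\le|z|_r\le C|z|$ and $1\le d_r\le C$. The next lemma compares $h$, at scale $r$, with the logarithmic kernel associated with the covariance $\Gamma_r$.

\begin{lemma}\label{kernel}
Let $r\ge1$ and $z,w\in\LL$ with $|z|\le r$. Then
$$\big|h(z-w)-h(-w)-d_r[\ell_r(z-w)-\ell_r(w)]\big|\le C\eps(r)\Big[\omega\Big(\frac{1+|w|}r\Big)+\omega\Big(\frac{1+|z-w|}r\Big)\Big].$$
\end{lemma}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be smooth and equal to one near zero. Take its support so small that all the functions $\chi_r(\theta)=\chi(|\Gamma_r^{1/2}\theta|)$ are supported in a fixed disc in the interior of $\mathcal B$. Put $Q_r(\theta)=\frac12\theta\cdot\Gamma_r\theta$ and $D=\chi_r\,(1/\psi-1/Q_r)$. Then
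\begin{equation}\label{split}
4\pi h(x)=2d_r\Lambda(\Gamma_r^{-1/2}x)+\int_{\mathcal B}(1-e^{i\theta\cdot x})\frac{1-\chi_r}{\psi}\,d\theta+\int(1-e^{i\theta\cdot x})D\,d\theta,
\end{equation}
where $\Lambda(y)=\int(1-\cos\xi\cdot y)\chi(|\xi|)|\xi|^{-2}d\xi$.

Up to an additive constant, $\Lambda$ is the convolution of $2\pi\log|\cdot|$ with a radial Schwartz function of integral one. Also, $(1-\chi_r)/\psi$ extends to a periodic function whose $C^1$ norm is bounded uniformly in $r$. Hence the first two terms of \eqref{split} add up to $4\pi d_r\ell_r(x)+b_r+O((1+|x|)^{-1})$, where $b_r$ does not depend on $x$. This error is acceptable, because $\eps(r)\ge r^{-\beta}$ implies
\begin{equation}\label{absorb}
v^{-1}\le\eps(r)\,\omega(v/r),\qquad v\ge1.
\end{equation}

We turn to the third term. Integrating \eqref{A3} along the segment $[0,\theta]$ gives $|\psi-Q_r|\le C\eps(r)\br{r|\theta|}^\beta|\theta|^2$. Together with \eqref{A3}, \eqref{classical} and $|\nabla\psi|\le C|\theta|$, this yields
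$$|D(\theta)|+|\theta||\nabla D(\theta)|\le C\eps(r)\br{r|\theta|}^\beta|\theta|^{-2}.$$
Use a smooth dyadic partition of unity to write $D=\sum_{\lambda\in2^{\mathbb Z}}D_\lambda$, with $D_\lambda$ supported in $\{\lambda/2\le|\theta|\le2\lambda\}$. Only the terms with $\lambda\le C$ are present. Let $K_\lambda(x)=\int e^{i\theta\cdot x}D_\lambda\,d\theta$. The trivial bound and one integration by parts give
$$|K_\lambda(x)|+\lambda^{-1}|\nabla K_\lambda(x)|\le\frac{C\eps(r)\br{r\lambda}^\beta}{1+\lambda(1+|x|)},\qquad x\in\mathbb R^2.$$
We have to estimate $\sum_\lambda|K_\lambda(z-w)-K_\lambda(-w)|$. For $\lambda>1/r$ we bound the two terms separately. With $u=(1+|x|)/r$,
$$\sum_{\lambda>1/r}|K_\lambda(x)|\le C\eps(r)\sum_{\lambda>1/r}\frac{(r\lambda)^\beta}{1+r\lambda u}\le C\eps(r)\omega(u).$$
For $\lambda\le1/r$ we integrate the gradient along the segment from $-w$ to $z-w$, whose length is at most $r\le1/\lambda$. With $u=(1+|w|)/r$, these terms contribute at most
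$$C\eps(r)\sum_{\lambda\le1/r}\frac{(r\lambda)^{1-\beta}}{1+r\lambda u}\le C\eps(r)\omega(u).\qedhere$$
\end{proof}

One consequence is that
\begin{equation}\label{slow}
h(x)-h(y)=(1+o(1))\log\frac{|x|}{|y|}+o(1)\qquad\text{as }|x|\wedge|y|\to\infty.
\end{equation}
Indeed, if $1/4\le|x|/|y|\le4$, apply Lemma \ref{kernel} with $w=-y$, $z=x-y$ and $r=5|y|$. In general, insert between $y$ and $x$ lattice points whose moduli approximately double, and add up the increments. In particular $h(x)\to\infty$ as $|x|\to\infty$.

\subsection{An auxiliary function and the associated potentials}

For $z\in\mathbb R^2$, let $\rho(z)$ be the unique $t\ge0$ such that $|z|_t=t$. Its level sets are ellipses. Clearly $|z|\le\rho(z)\le C|z|$, and $\rho(z)/|z|\to1$ as $|z|\to\infty$. We write $r(z)=1\vee\rho(z)$. The basic property of $\rho$ is the inequality
\begin{equation}\label{gauge}
|z-w|_{\rho(z)}\ge|\rho(z)-\rho(w)|,\qquad z,w\in\mathbb R^2.
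\end{equation}
To see it, let $s=\rho(z)$ and $t=\rho(w)$. By monotonicity, $|w|_s\ge t$ if $t\ge s$, and $|w|_s\le t$ if $t\le s$. Since $|z|_s=s$, the triangle inequality gives \eqref{gauge} in both cases. In particular $\rho$ is Lipschitz.

\begin{lemma}\label{projection}
Let $z,w\in\LL$, $s=\rho(z)$ and $r=r(z)$. Let $t>0$, $t\ne s$, satisfy $|\rho(w)-t|\le\kappa$, and put $\Omega=\omega(t/r)+\omega(|s-t|/r)$. Then
\begin{equation}\label{proj}
d_r\log\Big|1-\frac st\Big|-C\eps(r)\Omega\le h(z-w)-h(-w)\le d_r\log\Big(1+\frac st\Big)+C\eps(r)\Omega.
\end{equation}
If $z$ and $w$ lie within distance $\kappa$ of one half-line issued from the origin, then $1+s/t$ can be replaced by $|1-s/t|$ in the upper bound.
\end{lemma}

\begin{proof}
We have $|z|\le r$, $|z|_r=s$ and $1+|w|\ge ct$. By \eqref{gauge},
\begin{equation}\label{distance}
|z-w|_r\ge|s-t|-\kappa.
\end{equation}
Hence the error in Lemma \ref{kernel} is at most $C\eps(r)\Omega$, and it remains to estimate $J=\ell_r(z-w)-\ell_r(w)$.

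Let $r'=r(w)$ and $t'=|w|_r$. Then $\ell_{r'}(w)=\log r'$, and $|\log r'-\log t|\le Ct^{-\beta}$. Moreover $|\ell_r(w)-\ell_{r'}(w)|\le C\|\Gamma_r-\Gamma_{r'}\|$ and $\br{r'/r}\le C\br{t/r}$. So \eqref{A1} and \eqref{A2} give
\begin{equation}\label{modulus}
|\ell_r(w)-\log t|\le C\eps(r)\br{t/r}^\beta.
\end{equation}
In the situation of the last assertion, which we call the aligned case, we also have
\begin{equation}\label{aligned}
|z-w|_r\le|s-t'|+C.
\end{equation}
Choose a constant $N\ge2$ so large that $t>Nr$ implies $t'\ge2r$ and $ct\le t'\le Ct$.

Suppose first that $t>Nr$. The triangle inequality gives $\log(1-s/t')\le J\le\log(1+s/t')$. By \eqref{modulus},
$$|s/t'-s/t|\le C\eps(r)(r/t)^{1-\beta}=C\eps(r)\omega(t/r).$$
Both $s/t$ and $s/t'$ are at most $1/2$, so \eqref{proj} follows. In the aligned case, \eqref{aligned} gives $J\le\log(1-s/t')+C/t$, and the last term is absorbed by \eqref{absorb}.

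Suppose now that $t\le Nr$. Then $\eps(r)$, $|s-t|^{-\beta}$ and the right-hand side of \eqref{modulus} are all at most $C\eps(r)\Omega$. By \eqref{distance}, $\ell_r(z-w)\ge\log|s-t|-C|s-t|^{-\beta}$, which proves the lower bound. The upper bound follows from
$$J\le\log\big(1+se^{-\ell_r(w)}\big)\le\log(1+s/t)+|\ell_r(w)-\log t|.$$
Finally, since $r'\le Cr$, condition \eqref{A2} implies
$$|t'-\rho(w)|\le Cr'\|\Gamma_r-\Gamma_{r'}\|\le C\eps(r)|r-r'|\le C\eps(r)(|s-t|+\kappa).$$
In the aligned case we therefore get $|z-w|_r\le(1+C\eps(r))|s-t|+C$ from \eqref{aligned}. Thus $\ell_r(z-w)\le\log|s-t|+C\eps(r)+C|s-t|^{-\beta}$, as required.
\end{proof}

Let $\mu$ be a finite measure on $(0,\infty)$ such that
$$\|\mu\|:=\sup_{a<b}\frac{\mu([a,b])}{\sqrt{b-a}}<\infty.$$
Let $t\mapsto w_t\in\LL$ be a measurable map, defined $\mu$-almost everywhere, with $|\rho(w_t)-t|\le\kappa$. Let $t\mapsto v_t\in\mathbb C$ be measurable, with $|v_t|=t$, and such that $w_t$ lies within distance $\kappa$ of the half-line from $0$ through $v_t$. We define
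\begin{gather*}
U(z)=\int[h(z-w_t)-h(-w_t)]\,\mu(dt),\\
\widetilde U(z)=\int\log\Big|1-\frac z{v_t}\Big|\,\mu(dt),\qquad g(s)=\int\log\Big|1-\frac st\Big|\,\mu(dt).
\end{gather*}

\begin{proposition}\label{potentials}
The following hold uniformly in $\mu$, $(w_t)$ and $(v_t)$. Here $z\in\LL$, $s=\rho(z)$ and $r=r(z)$.
\begin{enumerate}
\item[(i)] $0\le PU-U\le C\|\mu\|$, and $PU=U$ outside the set of points $w_t$.
\item[(ii)] $d_rg(s)-C\|\mu\|\eps(r)\sqrt r\le U(z)\le d_rg(-s)+C\|\mu\|\eps(r)\sqrt r$. If $z$ and all the $w_t$ lie within distance $\kappa$ of one half-line issued from the origin, then $g(-s)$ can be replaced by $g(s)$.
\item[(iii)] $|U(z)-\widetilde U(z)|=\|\mu\|\,o(\sqrt{|z|})$ as $|z|\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{harmonic}, $(PU-U)(z)=c_0\,\mu\{t:w_t=z\}$. This set of $t$ is contained in $[s-\kappa,s+\kappa]$, which gives (i).

For every $a\in\mathbb R$ and $j\in\mathbb Z$,
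\begin{equation}\label{shell}
\int_{2^jr\le|t-a|<2^{j+1}r}\omega(|t-a|/r)\,\mu(dt)\le C\|\mu\|\sqrt r\,2^{j/2}\omega(2^j)=C\|\mu\|\sqrt r\,2^{-|j|/4}.
\end{equation}
Summing over $j$, with $a=0$ and $a=s$, we obtain (ii) from Lemma \ref{projection}.

For (iii), fix $0<\gamma<1/4$. Take $|z|$ so large that $r=s$ and $r-|z|\le\gamma r$. Let $E$ be the set of $t\in[\gamma r,r/\gamma]$ such that $|t-r|\ge\gamma r$. Uniformly in $t\in E$, we have $|w_t-v_t|=o(r)$, while $|v_t|$ and $|z-v_t|$ are of order $r$. By \eqref{slow}, the difference of the integrands defining $U$ and $\widetilde U$ tends to zero uniformly on $E$. Moreover $\mu(E)\le\|\mu\|\sqrt{r/\gamma}$. Outside $E$, Lemma \ref{projection} and the triangle inequality bound the absolute value of each integrand by
$$C\big[\omega(t/r)+\omega(|t-r|/r)+\omega(|t-|z||/r)\big].$$
By \eqref{shell}, the integral of this function over the complement of $E$ is at most $C\gamma^{1/4}\|\mu\|\sqrt r$. Let $|z|\to\infty$ and then $\gamma\to0$.
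\end{proof}

\section{Proofs of the main results}

We begin with a lemma which needs no moment assumption.

\begin{lemma}\label{time}
Assume \textbf{H.1}. Then $\sup_z\EE_z\tau_L\le CL^2$ for $L\ge1$. If $K,R\ge1$ and $\PP_x(\tau_L<T_A)\le KL^{-1/2}$ for all $L\in[1,R]$, then $\EE_x[\tau_R\wedge T_A]\le CKR^{3/2}$.
\end{lemma}

\begin{proof}
By \eqref{classical}, $\sup_z\PP_z(|S_n|<L)\le1/2$ for some $n\le CL^2$. The first claim follows from the Markov property. For the second, take expectations in
$$\tau_R\wedge T_A\le\tau_1+\sum_{j\ge0:\,2^j<R}(\tau_{2^{j+1}}-\tau_{2^j})\mathbf 1_{\{\tau_{2^j}<T_A\}}.$$
By the strong Markov property, the $j$-th term contributes at most $CK4^j2^{-j/2}$.
\end{proof}

We say that $A\subset\LL$ \emph{covers} $[k,R]$ if for each $t\in[k,R]$ there is $w_t\in A$ with $|\rho(w_t)-t|\le\kappa$. The map $t\mapsto w_t$ can then be taken piecewise constant.

\begin{proposition}\label{rough}
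Assume \textbf{H.1} and \textbf{H.2}. If $A$ covers $[k,R]$, then for all $x\in\LL$ and $0<L\le R$,
$$\PP_x(\tau_L\le T_A)\le C\sqrt{(1+k+|x|)/L}.$$
\end{proposition}

\begin{proof}
Put $p(L)=\PP_x(\tau_L\le T_A)$ and $m=L_0(1+k+|x|)$, where $L_0\ge2\vee\kappa$ is a large constant. Let $L=2^{n-4}\in[m,R]$. Let $\mu$ be the arcsine law on $[k,L]$, with density $\pi^{-1}((t-k)(L-t))^{-1/2}$, and form $U$ with points $w_t\in A$. Since $k\le L/2$, we have $\|\mu\|\le CL^{-1/2}$.

The measure $\mu$ is the equilibrium measure of $[k,L]$. Hence $g=G-G(0)$, where $G\ge0$ is the Green function of $\mathbb C\setminus[k,L]$ with pole at infinity. As $G(-s)=2\arsinh\sqrt{(s+k)/(L-k)}$ for $s\ge0$, Proposition \ref{potentials} gives
\begin{equation}\label{barrier}
PU(x)\le C\sqrt{m/L},\qquad U(z)\ge-C\sqrt{m/L}-C\eps(r(z))\sqrt{r(z)/L}.
\end{equation}
If $|z|\ge16L$, then $|w_t|\le2L$ and $|z-w_t|\ge14L$. By \eqref{slow} and the fact that $h$ tends to infinity, we then have $h(z-w_t)-h(-w_t)\ge1$, provided $L_0$ is large enough. Thus $U(z)\ge1$ for $|z|\ge16L=2^n$.

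Let $\sigma=\tau_{2^n}\wedge T_A$. The function $U$ is Lipschitz, $\EE_x\sigma<\infty$, and $PU=U$ outside $A$. Optional stopping therefore gives $\EE_xU(S_\sigma)=PU(x)$. Furthermore, $\PP_x(|S_\sigma|\ge2^j)\le p(2^j)$, with equality for $j=n$. We split the expectation according to the dyadic shell containing $S_\sigma$, and use \eqref{barrier} and \eqref{A1}. For $M_j=2^{j/2}p(2^j)$ this gives
$$M_n\le C\sqrt m+C\sum_{j=0}^{n-1}\eps(2^j)M_j.$$
The same inequality is trivial when $2^{n-4}<m$, so it holds for all $n\ge0$ with $2^{n-4}\le R$. By induction,
$$M_n\le C\sqrt m\prod_{j=0}^{n-1}\big(1+C\eps(2^j)\big).$$
The product is bounded, by \eqref{A1}. Since $p$ is nonincreasing, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{(i) implies (ii).} A linear change of coordinates distorts distances by a bounded factor, so we may assume \textbf{H.2}. Use the pair in Lemma \ref{pairs} (i), and let $A\in\mathcal C_\kappa(k,R)$. Along a chain crossing the annulus, $\rho$ starts at a value at most $Ck$, ends at a value at least $R$, and moves by at most $C\kappa$ at each step. If $Ck\ge R$ there is nothing to prove. Otherwise $A$ covers $[Ck,R]$, with $C\kappa$ in place of $\kappa$, and Proposition \ref{rough} applies.

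It is clear that (ii) implies (iii).

\emph{(iii) implies (i).} For $0<q\le1/2$ put $\pi_q(A)=1-\EE[(1-q)^{T_A}]$. This is the probability that the walk, killed with probability $q$ before each step, never visits $A$ at a positive time. If $A$ is a half-axis, Lemma \ref{time} with $R=q^{-1/2}$ gives
\begin{equation}\label{halfaxis}
\pi_q(A)\le\PP(\tau_R<T_A)+q\,\EE[\tau_R\wedge T_A]\le Cq^{1/4}.
\end{equation}
Let $A_\pm=\{(\pm j,0):j\ge0\}$ and $A_0=A_+\cup A_-$. We use a factorization of which versions appear in \cite{Lawler,Fukai,LL}. The successive positions of the killed walk on $A_0$ form a random walk on $\mathbb Z$, killed independently with probability $\pi_q(A_0)$ before each step. For a random walk on $\mathbb Z$, with first entrance times $N_+$ into $(0,\infty)$ and $N_-\ge1$ into $(-\infty,0]$, the Sparre Andersen identities \cite[Section XII.7]{Feller} give $(1-\EE a^{N_+})(1-\EE a^{N_-})=1-a$ for $0<a<1$. Therefore
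$$\pi_q(A_0)=\pi_q(A_+\setminus\{0\})\,\pi_q(A_-).$$
By irreducibility, $\alpha=\PP(T_{A_+}<\infty,\,S_{T_{A_+}}=0)<1$. The Markov property at $T_{A_+}$ gives $\pi_q(A_+\setminus\{0\})\le\pi_q(A_+)/(1-\alpha)$. So \eqref{halfaxis} yields $\pi_q(A_0)\le C\sqrt q$.

On the other hand, let $\psi_2(\theta)=\psi((0,\theta))$. Since $\re\psi_2\ge0$,
\begin{align*}
\frac{\sqrt q}{\pi_q(A_0)}=\sqrt q\sum_{n\ge0}(1-q)^n\PP(S_n\in A_0)
&=\frac{\sqrt q}{2\pi}\int_{-\pi}^\pi\frac{d\theta}{q+(1-q)\psi_2(\theta)}\\
&\le C\int_{|\xi|\le\pi/\sqrt q}\frac{d\xi}{1+|\psi_2(\sqrt q\,\xi)|/q}.
\end{align*}
By \eqref{classical}, the last integrand is at most $(1+c\xi^2)^{-1}$. Suppose that the second coordinate of $X$ has infinite second moment, or has finite second moment and nonzero mean. Then $|\psi_2(\theta)|/\theta^2\to\infty$ as $\theta\to0$, by Fatou's lemma in the first case and by differentiation in the second. The integral thus tends to zero, contradicting $\pi_q(A_0)\le C\sqrt q$. The first coordinate is treated in the same way.
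\end{proof}

For the sharp constant we need three consequences of Proposition \ref{rough}.

\begin{lemma}\label{moments}
Assume \textbf{H.1} and \textbf{H.2}, and let $A$ cover $[0,R]$. Let $\sigma=\tau_L\wedge T_A$, where $0<L\le\infty$, and put $r_\sigma=r(S_\sigma)$.
\begin{enumerate}
\item[(i)] $\EE_x[\eps(r_\sigma)\sqrt{r_\sigma};\,|S_\sigma|\le R]\le\Theta(x)$, where $\Theta$ is finite, does not depend on $A,R,L$, and satisfies $\Theta(x)=o(\sqrt{|x|})$ as $|x|\to\infty$.
\item[(ii)] $\EE_x[r_\sigma;\,|S_\sigma|\le L']\le C\sqrt{(1+|x|)L'}$ for $1\le L'\le R$.
\item[(iii)] $\EE_x|S_\sigma|^2\le C|x|^{1/2}L^{3/2}$ if $1\le|x|\le L\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $2^j\le R$ we have $\PP_x(|S_\sigma|\ge2^j)\le1\wedge C\sqrt{(1+|x|)/2^j}$. Summation over dyadic shells gives (ii). It also gives (i), with
$$\Theta(x)=C+C\sum_{j\ge0}\eps(2^j)\min(2^j,1+|x|)^{1/2},$$
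which is $o(\sqrt{|x|})$ by dominated convergence. Part (iii) follows from Lemma \ref{time} and Wald's identity $\EE_x|S_\sigma|^2=|x|^2+2\EE_x\sigma$.
\end{proof}

We also need the solution of the Brownian problem. For $|\zeta|\le1$, $\zeta\ne1$, let
$$F(\zeta)=\frac4\pi\re\arctan\sqrt{-\zeta}.$$
This function is continuous and bounded, and harmonic in the unit disc slit along $[0,1)$. It vanishes on the slit and equals one on the circle. Computing its normal derivatives on the slit, we find $\Delta F=2\pi\nu$, where
$$\nu(dt)=\frac2{\pi^2}\frac{dt}{\sqrt t\,(1-t)},\qquad 0<t<1.$$
The Riesz representation of $1-F$ therefore reads
\begin{equation}\label{riesz}
1-F(\zeta)=\int_0^1\mathcal G(\zeta,t)\,\nu(dt),\qquad|\zeta|<1,
\end{equation}
where
\begin{equation}\label{green}
\mathcal G(\zeta,v)=\log\frac{|1-\zeta\bar v|}{|\zeta-v|}=\frac12\log\Big(1+\frac{(1-|\zeta|^2)(1-|v|^2)}{|\zeta-v|^2}\Big).
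\end{equation}
For $0<\delta<1/2$ and $-1<s<1$, put
$$F_\delta(s)=\int_0^{1-\delta}[\mathcal G(0,t)-\mathcal G(s,t)]\,\nu(dt).$$
By \eqref{riesz}, the same integral over $(0,1)$ equals $F(s)$. The function $\mathcal G(\cdot,t)$ is positive on $(-1,1)$ and increasing on $(-1,t)$, and $\int_{1-\delta}^1\mathcal G(0,t)\nu(dt)\le\delta$. Hence
\begin{equation}\label{Fdelta}
F_\delta(-s)\le F(-s),\qquad F_\delta(s)\ge-\delta\,\mathbf 1_{\{s>1/2\}},\qquad 0\le s<1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
Use the pair in Lemma \ref{pairs} (i). After enlarging $\kappa$, the set $A$ covers $[0,R]$. Put $\eta=\sqrt{|x|/R}$, and note that $F(-\eta^2)=\frac4\pi\arctan\eta\ge\eta$. The small parameters $\delta$ and $\gamma$ below are fixed while $|x|\to\infty$, and all the $o(\cdot)$ terms are uniform in $R$ and $A$.

\emph{Upper bound.} Let $\mu$ be the image of $\nu|_{(0,1-\delta]}$ under $t\mapsto Rt$, and let $\mu^*$ be the image of $\mu$ under $t\mapsto R^2/t$. Both have total mass at most $C_\delta$ and density at most $C_\delta(Rt)^{-1/2}$. Thus $\|\mu\|+\|\mu^*\|\le C_\delta R^{-1/2}$.

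For $t\le(1-\delta)R$ choose $w_t\in A$ with $|\rho(w_t)-t|\le\kappa$. Let $v_t=tw_t/|w_t|$, or $v_t=t$ if $w_t=0$. For $t\ge R/(1-\delta)$ let $v_t=R^2/\overline{v_{R^2/t}}$. On the half-line from $0$ through this $v_t$, take the point at which $\rho=t$, and let $w_t$ be a lattice point nearest to it. These last points satisfy $|w_t|>R$ when $R$ is large. Enlarging $\kappa$ again, we obtain functions $U,\widetilde U,g$ from $\mu$ and $U^*,\widetilde U^*,g^*$ from $\mu^*$. Set $V=U-U^*$ and
$$\widetilde V(z)=\widetilde U(z)-\widetilde U^*(z)=\int[\mathcal G(0,v_t/R)-\mathcal G(z/R,v_t/R)]\,\mu(dt).$$
From \eqref{riesz}, \eqref{green} and \eqref{Fdelta} we get
\begin{equation}\label{Vtilde}
\begin{aligned}
-\delta\,\mathbf 1_{\{|z|>R/2\}}\le\widetilde V(z)&\le F(-|z|/R),&&|z|<R,\\
\widetilde V(z)&\ge1-\delta,&&|z|\ge R.
\end{aligned}
\end{equation}

Let $\sigma=\tau_R\wedge T_A$. We have $PV=V$ at the points of $\{|z|<R\}\setminus A$. Optional stopping and Proposition \ref{potentials} (i), (iii) give
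\begin{equation}\label{start}
\EE_xV(S_\sigma)=PV(x)\le F(-\eta^2)+o(\eta).
\end{equation}
Take $\gamma$ so small that $|z|<\gamma R$ implies $s=\rho(z)\le R/2$. For such $z$,
$$g(s)-g^*(-s)=F_\delta(s/R)-\int\log\frac{t+s}{t-s}\,\mu^*(dt)\ge-C_\delta\frac sR.$$
By Proposition \ref{potentials} (ii), $V(z)\ge-C_\delta\big(r/R+\eps(r)\sqrt{r/R}\big)$, where $r=r(z)$. Lemma \ref{moments} (i), (ii) now gives
$$\EE_x[V(S_\sigma);\,|S_\sigma|<\gamma R]\ge-C_\delta\sqrt\gamma\,\eta-o(\eta).$$
For $|z|\ge\gamma R$, Proposition \ref{potentials} (iii) shows that $|V(z)-\widetilde V(z)|\le o(1)\,|z|^2/R^2$. Using Lemma \ref{moments} (iii), \eqref{Vtilde} and Proposition \ref{rough}, we find
$$\EE_x[V(S_\sigma);\,|S_\sigma|\ge\gamma R]\ge(1-\delta)\PP_x(\tau_R\le T_A)-C\delta\eta-o(\eta).$$
Adding the last two displays and comparing with \eqref{start},
$$(1-\delta)\PP_x(\tau_R\le T_A)\le\big(1+C\delta+C_\delta\sqrt\gamma+o(1)\big)F(-\eta^2).$$
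Let $|x|\to\infty$, then $\gamma\to0$, then $\delta\to0$. This proves \eqref{sharpbound}.

\emph{Lower bound.} Rotate the plane so that $x=-|x|$ and $A$ lies within distance $\kappa$ of $[0,\infty)$. None of our constants is affected. Let $f(z)$ be the probability that the walk started at $z$ is in $\{|\cdot|\ge R\}$ strictly before it is in $A$, time zero being included. We claim that, as $R\to\infty$,
\begin{equation}\label{donsker}
f(z)\ge F(z/R)-o(1),
\end{equation}
uniformly over lattice points with $|z|\le R/2$ or $z\in(-R,0]$. By compactness we may suppose that $z/R\to\zeta$ and that the rotations converge. If $\zeta\in[0,1/2]$, then $F(\zeta)=0$ and there is nothing to prove. Otherwise, with probability $F(\zeta)$, a Brownian motion from $\zeta$ reaches $\{|\cdot|>1\}$ while keeping a positive distance from $[0,\infty)$. Donsker's theorem then gives \eqref{donsker}.

This proves the lower bound when $|x|\ge\gamma R$. Suppose that $|x|<L:=\gamma R$. Let $\mu$ be $2/\pi$ times the arcsine law on $[0,R]$, and take $w_t\in A$ and $v_t=t$. Then $g=0$ on $[0,R]$ and
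$$\widetilde U(z)=\frac4\pi\re\arsinh\sqrt{-z/R}.$$
This function is at most $C\sqrt{|z|/R}$, and it equals $F(z/R)+O((|z|/R)^{3/2})$ for $|z|\le R/2$. By \eqref{donsker} and Proposition \ref{potentials} (iii), once $R$ is large enough in terms of $\gamma$,
$$f(z)\ge U(z)-C(|z|/R)^{3/2},\qquad|z|\ge L.$$
For $z\in A$ with $|z|<L$, the second part of Proposition \ref{potentials} (ii) gives
$$f(z)=0\ge U(z)-C\eps(r(z))\sqrt{r(z)/R}.$$
Let $\sigma=\tau_L\wedge T_A$. We have $\EE_xU(S_\sigma)=PU(x)\ge U(x)$. By the strong Markov property and Lemma \ref{moments},
\begin{align*}
\PP_x(\tau_R<T_A)=\EE_xf(S_\sigma)&\ge U(x)-\frac{C\,\EE_x|S_\sigma|^2}{L^{1/2}R^{3/2}}-\frac{C\,\Theta(x)}{\sqrt R}\\
&\ge U(x)-C\gamma\eta-o(\eta).
\end{align*}
Finally $U(x)\ge F(-\eta^2)-C\eta^3-o(\eta)$, and $\eta^2<\gamma$. Let $|x|\to\infty$ and then $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
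The two upper bounds used only that $A$ covers $[Ck,R]$, respectively $[0,R]$, for some admissible pair. Under the logarithmic moment condition, take the pair in Lemma \ref{pairs} (ii). Then $\rho(z)=|z|$, and every $A\in\mathcal D_\kappa(k,R)$ covers $[k,R]$. Under the symmetry condition, take the pair in Lemma \ref{pairs} (i). Each $\Gamma_r$ is symmetric and commutes with a rotation of order at least three, so it is a multiple of $I$. Hence $\rho(z)$ is an increasing Lipschitz function of $|z|$, and $A$ covers $[Ck,R]$ with a larger $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume \textbf{H.2}. For (i), take $R=\sqrt n$ in
$$\PP_x(T_A>n)\le\PP_x(\tau_R<T_A)+n^{-1}\EE_x[\tau_R\wedge T_A],$$
and apply Proposition \ref{rough} and Lemma \ref{time}.

For (ii), translate $A$ so that $y=0$. Let $R=\max_{w\in A}|w|\ge\frac12\operatorname{diam}A$. Then $A$ covers $[0,R]$, with a larger $\kappa$. For $w,w'\in A$, the function $x\mapsto h(x-w)-h(x-w')$ is bounded, is harmonic for $P$ outside $A$, and tends to zero at infinity by \eqref{slow}. Stopping at $T_A$ and letting $|x|\to\infty$, we see that $\sum_{a\in A}H_A(a)h(a-w)$ takes the same value $b$ at all $w\in A$.

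We mark with a hat the objects attached to the walk with step $-X$, so that $\widehat h(z)=h(-z)$. The function
$$\varphi(z)=\sum_{a\in A}H_A(a)\,\widehat h(z-a)-b$$
vanishes on $A$, and $\widehat P\varphi-\varphi=c_0H_A$. Form $\widehat U$ with the arcsine law on $[0,R]$ and points $w_t\in A$; here $g\ge0$. Both $H_A$ and the arcsine law have mass one, so $\varphi-\widehat U$ is bounded by \eqref{harmonic}. It is also harmonic for $\widehat P$ outside $A$. By recurrence and optional stopping,
$$c_0H_A(0)=\widehat P\varphi(0)=\widehat P\widehat U(0)-\widehat\EE_0\widehat U(S_{T_A}).$$
Since $\widehat U(0)=0$, Proposition \ref{potentials} (i), (ii) and Lemma \ref{moments} (i) bound the right-hand side by $CR^{-1/2}$.
\end{proof}

\section{Two examples}

The first example locates the threshold of Theorem \ref{main} within a rotation invariant family.

\begin{example}
Let $\PP(X=x)$ be proportional to $|x|^{-4}(\log(2+|x|))^{-b}$ on $\mathbb Z^2\setminus\{0\}$, where $b\in\mathbb R$. The walk is centred and has no moment of order greater than two. Its variance is finite exactly when $b>1$, so the Beurling estimate holds for $b>1$ and fails for $b\le1$.

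For $b>1$ the normalization \textbf{H.2} is a dilation, and the law is invariant under the rotation by $\pi/2$. Theorems \ref{sharp} and \ref{dense} thus apply with the usual norm on $\mathbb Z^2$. Every half-line from the origin is followed, within distance $2$, by a nearest neighbour path. Therefore, as $|x|\to\infty$ and uniformly in $R>|x|$,
$$\sup_{A\in\mathcal C_1(0,R)}\PP_x(\tau_R<T_A)\sim\sup_{A\in\mathcal D_1(0,R)}\PP_x(\tau_R<T_A)\sim\frac4\pi\arctan\sqrt{\frac{|x|}R}.$$
The same argument gives this relation for the simple random walk.
\end{example}

The second example shows why circles have to be replaced by the level sets of $\rho$ in our proof.

\begin{example}\label{ex2}
Fix $1<b\le2$. With probability $1/2$ let $X$ be uniform on $\{(0,\pm1)\}$. Otherwise let $X=(\pm n,0)$, $n\ge1$, with probability proportional to $n^{-3}(\log(1+n))^{-b}$. Rescale the axes so that \textbf{H.2} holds. For large $r$, the pair in Lemma \ref{pairs} (i) satisfies
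$$\Gamma_r=\begin{pmatrix}1-\delta_r&0\\0&1\end{pmatrix},\qquad\delta_r\asymp(\log r)^{1-b},\qquad\eps(r)\asymp(\log r)^{-b}.$$
Take lattice points $x$ on the horizontal axis and $y$ on the vertical axis, both of modulus $r/2+O(1)$. Lemma \ref{kernel} gives
$$h(x)-h(y)=-\tfrac12d_r\log(1-\delta_r)+O(\eps(r))\asymp(\log r)^{1-b}.$$
So the oscillations of $h$ near the circles of radius $2^j$ are not summable in $j$, whereas the errors $\eps(2^j)$ are. Theorems \ref{main} and \ref{sharp} and Corollary \ref{cor} apply to this walk, although $\EE[|X|^2\log^+|X|]=\infty$.
\end{example}

\end{document}
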